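\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Infinitesimal stability implies structural stability]{Infinitesimal stability implies smooth structural stability for integrable systems with quasi-homogeneous singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Mather's stability theorem for integrable Hamiltonian systems with quasi-homogeneous singularities of finite type. If the compact singular orbits are infinitesimally stable, and those lying in one fiber are mutually transversal, then every $C^\infty$-close integrable system has the same Liouville fibration, up to a diffeomorphism close to the identity. The number of degrees of freedom and the corank are arbitrary, no torus action is needed, and the result holds near orbits, near fibers and on closed manifolds. We apply it to systems on closed four-manifolds, to products of parabolic singularities, and to a series of Lax systems with indecomposable singularities of arbitrarily high corank.

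\smallskip
\noindent\textit{Keywords}: Liouville integrability; degenerate singularity; infinitesimal stability; structural stability.

\noindent\textit{Subject classification}: 37J35, 58K25, 70H06
\end{abstract}

\maketitle

\section{Introduction}

A singularity of an integrable system is called structurally stable if all nearby integrable systems have the same Liouville fibration near it. The basic degenerate example is the parabolic orbit
\begin{equation}\label{eq/parabolic}
F=(\lambda,\ x^2-y^3+\lambda y)\colon S^1\times\R^3\to\R^2 .
\end{equation}
Kudryavtseva and Martynchuk \cite{KM} proved that it is stable under $C^\infty$ integrable perturbations, and conjectured that the equivalence can be chosen close to the identity. Their proof produces a smooth circle action, which turns the problem into one about families of functions of two variables.

Such a reduction requires a torus of dimension $n-1$ in a system with $n$ degrees of freedom, and in general there is no such torus. Consider, for instance, the map
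\begin{equation}\label{eq/lax}
(A,B,C)\longmapsto A(x)^2+B(x)^2+C(x)^2,
\end{equation}
where $A,B$ are real polynomials of degree less than $g$ and $C$ is monic of degree $g$. This is the momentum map of the polynomial $\mathfrak{su}(2)$ Lax system, a compact relative of Mumford's system \cite{Mu}. Its singularity at $(0,0,x^g)$ has corank $g$. For $g=2$ it is the supercritical Hamiltonian Hopf bifurcation \cite{vdM}. For larger $g$, reduction by the rotational symmetry still leaves $g-1$ degrees of freedom.

For proper smooth maps subject to no constraint, stability follows from infinitesimal stability by Mather's theorem \cite{Mat}. That theorem does not apply to momentum maps. As smooth maps they are usually infinitely degenerate, and their singularities survive only because the components commute. Moreover, a nearby integrable system is not known beforehand to be joined to the given one by a path of integrable systems, so the homotopy method cannot be started.

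Several partial results are known; see the survey in \cite[Section 1.1]{KO}. Infinitesimal stability was studied by Giacobbe \cite{Gi}, and Garay \cite{Ga} used it to prove stability of holomorphic germs under deformations depending on parameters. Under real-analytic perturbations, stability was proved by Kudryavtseva \cite{Ku} for Kalashnikov's resonant parabolic orbits \cite{Ka}, and by Kudryavtseva and Oshemkov \cite{KO} for non-degenerate fibers satisfying a connectedness condition. For the degenerate singularities of higher corank listed in \cite{KO}, such as the Hopf bifurcation and normally elliptic or hyperbolic parabolic orbits, stability is established there only under perturbations that preserve a torus action. We know of no general criterion for $C^\infty$ perturbations.

In this paper we prove such a criterion, for singularities that are quasi-homogeneous in suitable non-canonical coordinates (Theorem~\ref{theorem/main}). We deduce from it that

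i) an analytic system on a closed four-manifold with non-degenerate and parabolic singularities, and with at most one compact singular orbit in each fiber, is globally stable under $C^\infty$ perturbations;

ii) all direct products of parabolic, elliptic, hyperbolic and focus-focus local singularities are stable, by diffeomorphisms close to the identity; for the single factor \eqref{eq/parabolic} this is the closeness conjectured in \cite{KM};

iii) the system \eqref{eq/lax} is stable for every $g$.

The proof has two main ingredients. The first is a finite-dimensional estimate. It shows that the singularity persists formally, and needs no path of integrable systems. The second is an induction over the strata of the bifurcation complex. Once a perturbation is flat along a singular fiber, rescaling turns it into a sequence of very small perturbations near less singular fibers. We also use some known devices: Nelson's wave-operator form of Sternberg's method \cite{St,Ne}, the retraction of automorphisms by dilations, as in Miranda and Zung \cite{MZ}, and the representation of automorphisms as shifts along orbits, as in \cite{KM} and in the work of Maksymenko \cite{Mak}.

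We note that conditions on individual orbits cannot suffice in the smooth category. A saddle-saddle fiber of the Kovalevskaya top is stable under analytic perturbations and unstable under smooth ones \cite{KO}. It satisfies all our hypotheses except transversality, which fails on nearby fibers.

\section{Main results}

Let $F$ be the momentum map of a $C^\infty$ integrable system on $(M^{2n},\omega)$, proper as a map to an open subset of $\R^n$. Let $X=(X_1,\dots,X_n)$ be its Hamiltonian vector fields, and let $\phi_s$ be the time-one map of $s\cdot X=\sum s_iX_i$. A \emph{shift} is a local map $q\mapsto\phi_{a(q)}(q)$ with $a$ smooth. \emph{Fibers} are connected components of level sets of $F$, and \emph{orbits} are those of the fields $X_i$. A set is \emph{saturated} if it is a union of fibers.

To include local singularities, we allow $M$ to have a boundary, provided that at each boundary point some $X_i$ is transverse to it. In this case $M=\{\beta\le0\}$ in a larger manifold to which the system extends. Fibers, orbits and saturation refer to $M$. Maps and perturbations are defined on $\{\beta\le\varepsilon\}$, where $\varepsilon>0$ may be decreased finitely many times.

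Give positive integer weights to the coordinates of $\R^m$ and $\R^k$, and denote the corresponding dilations by $\delta_s$. A polynomial map or vector field $f$ has \emph{weight} $j$ if $\delta_s^{-1}\circ f\circ\delta_s=s^jf$. For a polynomial map $G$, the modules $\ker dG$ and $\im dG$ are taken over the ring of polynomials.

\begin{definition}\label{def/model}
A \emph{model} of $F$ at a point $x$ of rank $r$ is a polynomial map $G\colon\R^m\to\R^k$ of weight $0$ with the following properties.
\begin{enumerate}
\item In some smooth coordinates $(\theta,\lambda,z)\in\R^r\times\R^{n-k}\times\R^m$ centered at $x$, and some smooth coordinates centered at $F(x)$, we have $F=(\lambda,G(z))$.
\item The complex critical set of $G$ has codimension at least two.
\item Every polynomial vector field $u$ with $u\circ G\in\im dG$ vanishes at $0$.
\end{enumerate}
We write $\pi_x$ for the last $k$ coordinates on the base.
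\end{definition}

Condition (3) says that all trivial directions have been put into $\lambda$. At regular points $k=m=0$. A \emph{twist} is a linear automorphism $\gamma$ of weight $0$ such that $(0,\lambda,z)\mapsto(0,\lambda,\gamma z)$ is the restriction of a shift. Twists arise as return maps along a compact orbit, and they satisfy $G\circ\gamma=G$.

\begin{definition}\label{def/stable}
An orbit is \emph{infinitesimally stable} if it has a point $x$ with a model $G$ and a finite, possibly empty, set of twists $\gamma_\alpha$ such that the following holds. Every polynomial map $f\colon\R^m\to\R^k$ with
\begin{equation}\label{eq/cocycle}
df\cdot Y\in\im dG\quad(Y\in\ker dG),\qquad f\circ\gamma_\alpha-f\in\im dG
\end{equation}
has the form $f=dG\cdot v+u\circ G$ with polynomial $v$ and $u$.
\end{definition}

Conditions \eqref{eq/cocycle} linearize the requirement that the deformed integrals be invariant under the deformed flows. They do not involve the symplectic form.

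\begin{theorem}\label{theorem/main}
Assume that
\begin{enumerate}
\item[(a)] every level set of $F$ is a finite union of orbits, and $F$ has a model at every point;
\item[(b)] every compact singular orbit is infinitesimally stable;
\item[(c)] for every fiber, the map $(\pi_{x_1},\dots,\pi_{x_l})$ is a submersion, where $x_1,\dots,x_l$ are the points given by \textup{(b)} on its compact singular orbits.
\end{enumerate}
Let $C\subset M$ be compact and saturated, and let $W$ be a neighbourhood of $C$. Then for every integrable system $(\omega',F')$ on $W$ sufficiently $C^\infty$-close to $(\omega,F)$, there is a diffeomorphism $\Phi$ that maps each orbit and each fiber in $C$ onto an orbit and a fiber of $F'$. Near $C$ we have
\begin{equation}\label{eq/P}
d(F'\circ\Phi)=P\,dF
\end{equation}
for a smooth matrix $P$. One can choose $\Phi\to\id$ and $P\to I$ in $C^\infty$ as $(\omega',F')\to(\omega,F)$.
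\end{theorem}

If $M$ has a boundary, the orbits and fibers of $F'$ are taken in $\Phi(M)$. If $M$ is closed, one may take $C=M$.

The proof uses four local lemmas, which are proved after it, and the following terminology. We consider families indexed by a set with a function $\sigma\ge1$ whose sublevel sets are finite. The index is suppressed, and finitely many indices may be discarded. \emph{All domains and neighbourhoods are independent of the index.} A family of smooth maps is \emph{negligible} if the maps and each of their derivatives are locally uniformly $O(\sigma^{-N})$ for every $N$. A family $\Phi$ is \emph{near-identity} if $\Phi-\id$ is negligible. Negligible changes of the data produce negligible changes in compositions, inverses, flows for bounded time and implicit functions.

Negligible families can be lifted through any continuous linear surjection of Fr\'echet spaces. Indeed, by the open mapping theorem, for each $k$ and all large $\sigma$ there is a lift whose $k$-th seminorm is at most $\sigma^{-k}$. It remains to let $k$ tend to infinity slowly with $\sigma$. In particular, Borel's lemma holds for negligible families.

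A \emph{perturbation} on $W$ is a family $(F',X')$ such that $F'-F$ and $X'-X$ are negligible and $dF'\cdot X'_i=0$ for all $i$. A \emph{modification} replaces it by a perturbation $(F'',X'')$ with $X''=A\,\Phi^*X'$. Here $\Phi-\id$ and $A-I$ are negligible, and $\Phi=\id$, $A=I$, $F''=F'$ outside a compact subset of $W$. We denote the modified perturbation again by $(F',X')$.

\begin{proof}[Proof of Theorem~\ref{theorem/main}]
The \emph{depth} of a fiber $L$ is the codimension, in $T_{F(L)}\R^n$, of the space of values of local vector fields that admit a smooth lift near $L$. We prove the following statement by induction on $d$. It is empty for $d=-1$.

\smallskip
$(\mathrm S_d)$ \emph{Let $W$ be open, $K\subset W$ closed and $C\subset W$ compact, all three saturated. Suppose that the fibers in $C$ have depth at most $d$. Then every perturbation on $W$ with $F'=F$ near $K$ has a modification with $F'=F$ near $K\cup C$.}
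\smallskip

Step 1. We first describe $F$ near a fiber $L\subset W$. By (c), there are base coordinates $(\lambda,b)$ with $b=(b_1,\dots,b_l)\in\R^\kappa$ and $b_i=\pi_{x_i}$. In the chart at $x_i$ we use $\lambda$ and the $b_j$, $j\ne i$, as the trivial coordinates. Let $\delta_s$ act on $b$ with the weights of the models, let $E$ be its generator, and let $|b|$ be a homogeneous norm, so that $|\delta_sb|=s|b|$ for $s>0$.

The fields $\partial_{\lambda_j}$ and $E$ lift near each $x_i$. By (a) and Baire's theorem, a minimal closed invariant subset of $L$ is a single orbit. Hence every singular point of $L$ is carried arbitrarily close to some $x_i$ by compositions of maps $\phi_s$. These maps preserve $F$, so our fields lift near every point of $L$. A partition of unity gives lifts near $L$. After adding combinations of the $X_i$, we may assume that the lifts preserve $\beta$ near $\partial M$.

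Conversely, a field that lifts near a point $y$ is tangent to $\{\pi_y=0\}$. This follows by applying Definition~\ref{def/model}(3) to the homogeneous parts of its Taylor series. Thus $L$ has depth $\kappa$.

Put $D_j=\{\|\lambda\|<j\}$. After rescaling $\lambda$, we obtain an arbitrarily small saturated neighbourhood $\cN$ of $L$ that is proper over the product of $D_5$ and a ball in $\R^\kappa$. Let $\Lambda=\cN\cap\{b=0\}$, and let $\Lambda_S$ be its part over $S\subset D_5$. The lifted fields show that each $\Lambda_{\{\lambda\}}$ is a single fiber of depth at most $\kappa$, and that all fibers in $\cN\setminus\Lambda$ have depth less than $\kappa$.

At any $y\in\Lambda$ the fields $\partial_{\lambda_j}$ lift, so $\{b=0\}$ is locally a submanifold of $\{\pi_y=0\}$. Adjoin to the model at $y$ the trivial coordinates that cut out this submanifold, and give them weight one. We get coordinates $(\theta,t,w)$ in which
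\begin{equation}\label{eq/local}
F=(t,H(w)),\qquad\Lambda=\{H=0\},
\end{equation}
with $H$ polynomial of weight $0$. The \L ojasiewicz inequality for $H$ gives, near compact parts of $\Lambda$,
\begin{equation}\label{eq/loj}
\operatorname{dist}(\cdot,\Lambda)^{N_0}\le\mathrm{const}\,\|b\circ F\|
\end{equation}
for some $N_0$.

It suffices to achieve $F'=F$ near $K\cup\Lambda_{\overline D_1}$ when $\kappa=d$. Indeed, the fibers of depth $d$ in $C$ form a compact set, which is covered by finitely many sets $\Lambda_{D_1}$. We treat these in turn. We then add small closed saturated neighbourhoods of them to $K$, and apply $(\mathrm S_{d-1})$ to the rest of $C$.

Let $K_1$ be a small compact neighbourhood of $\{\lambda\in\overline D_4:\Lambda_{\{\lambda\}}\subset K\}$ in $\overline D_4$. Multiply the norm $|b|$ by a large constant, and set
$$\cN_0=\cN\cap\{\lambda\in\overline D_4,\ |b|\le2\}.$$
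By compactness, $K\cap\cN_0$ lies over $K_1$, and $F'=F$ near $\cN_0\cap\{\lambda\in K_1\}$. We add the latter set to $K$. All modifications below are supported in $\cN_0$.

Step 2. We change the base coordinates. Apply Lemma~\ref{lemma/local} at $x_1$. It gives a near-identity map $\psi$ of the base that changes only $b_1$ and is the identity near $K_1\times\{0\}$. Cut it off outside a small neighbourhood of $\overline D_3\times\{0\}$, and replace $F'$ by $\psi\circ F'$ on $\cN$. This is a modification, and it keeps $F'=F$ near $K$. Repeat this at $x_2,\dots,x_l$.

Call a near-identity local map $\Phi$ a \emph{normalization} if $F'\circ\Phi-F$ is flat along $\Lambda$. We claim that a normalization now exists near every point of $\Lambda_{\overline D_3}$.

Let $\Phi_i$ be the map given by Lemma~\ref{lemma/local} on the neighbourhood $V_i$ of $x_i$. The later base changes do not alter $b_i$, so the $b_i$-component of $F'\circ\Phi_i-F$ is still flat along $\{G_i=0\}$ near $\Lambda_{\overline D_3}$. The other components can be made zero by composing $\Phi_i$ with a near-identity map that fixes $\theta$ and $z$. This proves the claim in $V_i$.

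Suppose that a composition $\Theta$ of maps $\phi_s$ carries $y$ into $V_i$, and let $\Theta'$ be the same composition formed with $X'$. Then $\Theta'^{-1}\circ\Phi_i\circ\Theta$ is a normalization near $y$. At regular points the implicit function theorem gives one. The sets $V_i$ depend only on $F$ and $W$, so $\cN$ could be chosen in Step 1 so small that these cases cover it.

Step 3. We glue the normalizations. Let $\Phi$ and $\Psi$ be normalizations near compact sets $S,S'\subset\Lambda$. By \eqref{eq/loj} and flatness, the zero set of $b\circ F'\circ\Phi$ near $S$ is exactly $\Lambda$. Hence, near $S\cap S'$, the map $\mu=\Phi^{-1}\circ\Psi$ sends $\Lambda$ into $\Lambda$. It follows that
$$F\circ\mu-F=(F-F'\circ\Phi)\circ\mu+(F'\circ\Psi-F)$$
is flat along $\Lambda$. By Lemma~\ref{lemma/shift}, $\mu$ has the same jets along $\Lambda$ as the shift by a negligible function. Extend this function by a cut-off, and compose $\Psi$ with the inverse shift. The result is a normalization near $S'$ whose jets along $\Lambda$ agree with those of $\Phi$ near $S\cap S'$. A partition of unity now gives a normalization near $S\cup S'$ that equals $\Phi$ near $S$.

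Starting from the identity near $\Lambda_{K_1}$, we obtain a normalization near $\Lambda_{K_1\cup\overline D_3}$. Cut it off and pull back $(F',X')$ by it. Then $F'-F$, and hence $dF\cdot X'_i$, is flat along $\Lambda$ near $\Lambda_{\overline D_3}$. By Lemma~\ref{lemma/linear}, a near-identity recombination of the $X'_i$ makes $X'-X$ flat there too. We still have $F'=F$ near $K$. If $\kappa=0$, then $\Lambda$ is open and we are done.

Step 4. We remove the flat remainder. Let $g$ be the time $-\log2$ map of the lift of $E$, so that $F\circ g=\delta_{1/2}\circ F$. It maps the compact set $\cN_0$ into itself. By the chain rule, the $C^k$ norms of $g^m$ on $\cN_0$, and of $g^{-m}$ on $g^m(\cN_0)$, grow at most exponentially in $m$. By Lemma~\ref{lemma/linear}, $g^*X=A_1X$ with $A_1$ smooth and invertible. Hence $(g^m)^*X=A_mX$, with the same kind of bounds for $A_m^{\pm1}$.

Consider the subsets
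$$W'=\{\lambda\in D_3,\ \tfrac25<|b|<\tfrac65\},\qquad C'=\{\lambda\in\overline D_2,\ \tfrac12\le|b|\le1\}$$
of $\cN$. For $m\ge0$, define on $W'$
$$F'_m=\delta_{2^m}\circ F'\circ g^m,\qquad X'_m=A_m^{-1}(g^m)^*X'.$$
By \eqref{eq/loj}, the set $g^m(W')$ is exponentially close to $\Lambda$. By Step 3, every derivative of $F'_m-F$ and of $X'_m-X$ is therefore $O((2^m\sigma)^{-N})$ for all $N$. So $(F'_m,X'_m)$ is a perturbation on $W'$, where $m$ is included in the index and $\sigma$ is replaced by $2^m\sigma$.

The fibers in $C'$ have depth less than $d$. Apply $(\mathrm S_{d-1})$, with the sets $K\cap W'$ and $C'$, to the subfamily with $m$ even. Transfer the $m$-th modification back to $g^m(W')$. These sets are disjoint. By the exponential bounds, the transferred corrections are still $O((2^m\sigma)^{-N})$ with all derivatives. Their sum over $m$ is thus smooth and negligible, and defines a modification of $(F',X')$.

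Now do the same for odd $m$, adding to $K\cap W'$ the part of $W'$ where $\lambda\in\overline D_2$ and $|b|\notin(\frac12,1)$. This is allowed because the neighbourhoods provided by $(\mathrm S_{d-1})$ do not depend on $m$. For the same reason, the equality $F'=F$ persists in $\cN_0$ over a fixed neighbourhood of $K_1$. In the end $F'=F$ near $K$ and on $\cN\cap\{\lambda\in\overline D_2,\ |b|\le1\}$. This proves $(\mathrm S_d)$.

Step 5. We deduce the theorem. Every sequence of integrable systems that converges to $(\omega,F)$ has a subsequence whose difference from $(\omega,F)$ is negligible. Arguing by contradiction, it suffices to find $\Phi$ and $P$ for such a subsequence. Shrink $W$ to a saturated neighbourhood, let $X'$ be the Hamiltonian fields of $(\omega',F')$, and apply $(\mathrm S_n)$ with $K=\emptyset$.

We obtain a near-identity $\Phi$ such that the fields $\Phi^*X'_i$ annihilate $F$ near $C$. By Lemma~\ref{lemma/linear}, they are related to $X$ by an invertible matrix. So $\Phi$ maps orbits onto orbits.

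Let $h=F'\circ\Phi$, where $F'$ is the original perturbed map. The components of $h-F$ commute with $F$ with respect to $\omega$. Lemma~\ref{lemma/linear}, applied to their Hamiltonian fields, gives \eqref{eq/P} with $P-I$ negligible. The flows of $X$ preserve $h$ and $F$, and hence $P$. By (a), $h$ and $P$ are constant on each fiber $L\subset C$.

Finally, integrate \eqref{eq/P} along the trajectories of the lift of $-E-\sum\lambda_j\partial_{\lambda_j}$. They tend to $L$, and each base coordinate is monotone along them. Therefore
$$h(q)-h(L)=P(L)\big(F(q)-F(L)\big)+o\big(\|F(q)-F(L)\|\big)\quad\text{as }q\to L.$$
Thus the compact connected set $L$ is open in a level set of $h$, and $\Phi(L)$ is a fiber of $F'$.
\end{proof}

It remains to prove the four lemmas. The first relies on two classical facts. By Malgrange \cite[Chapter VI]{Mal}, a smooth vector function lies in the image of an analytic matrix as soon as it does so formally at every point, and the smooth kernel of such a matrix is locally generated by its analytic kernel. By Tougeron \cite[Chapter V]{To}, a vector function flat along a closed set $S$ is a product $\chi g$, where $\chi$ and $g$ are flat along $S$ and the scalar $\chi$ is positive off $S$.

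\begin{lemma}\label{lemma/linear}
For a model $G$, the module $\ker dG$ has a homogeneous basis $Y=(Y_1,\dots,Y_{n-r})$. Near $x$, the fields $X$ and $(\partial_\theta,Y)$ are related by an invertible smooth matrix.

If $v$ is a smooth vector field and $dF\cdot v$ is flat along a closed set $S$, then $v-a\cdot X$ is flat along $S$ for some smooth $a$. If $v$ is negligible, then $a$ can be chosen negligible. The same holds with additional parameters.
\end{lemma}

\begin{proof}
Work first with formal power series at $x$. The maximal minors of $X$, of $dF$ and of $dG$ generate the same ideal. By Definition~\ref{def/model}(2), they have no common factor. A formal field in $\ker dF$ equals $a\cdot X$ with $a$ in the field of fractions. By Cramer's rule, the product of $a$ with any maximal minor is a power series, so $a$ is a power series. Thus the formal kernel is free with basis $X$.

By the graded Nakayama lemma, $\ker dG$ then has $n-r$ homogeneous generators. They form a basis because its rank is $n-r$. By Malgrange's theorem, $(\partial_\theta,Y)$ generates the smooth kernel. The matrix that expresses $X$ in this basis is formally invertible, hence invertible near $x$.

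The second assertion is local, by a partition of unity. Write $dF\cdot v=\chi g$ as above. Then $g$ lies formally in the image of $dF$ at every point, so $g=dF\cdot v'$. The field $v-\chi v'$ lies in the kernel, so it equals $a\cdot X$. Hence $(a,v'')\mapsto a\cdot X+v''$, with $v''$ flat along $S$, is a surjection onto the closed subspace of all such $v$. Negligible families lift through it.
\end{proof}

\begin{lemma}\label{lemma/formal}
Let $G$ and $\gamma_\alpha$ be as in Definition~\ref{def/stable}. Let $G',Y'_j,\gamma'_\alpha$ be defined on a ball in $\R^m$, depend smoothly on a parameter $\lambda$, and differ negligibly from $G,Y_j,\gamma_\alpha$. Suppose that
\begin{equation}\label{eq/nonlinear}
dG'\cdot Y'_j=0,\qquad G'\circ\gamma'_\alpha-G'=0 .
\end{equation}
Then $G'-G$ and $Y'-Y$ become flat along $z=0$ after near-identity changes of the source and target coordinates and a near-identity recombination of the $Y'_j$, all depending smoothly on $\lambda$. If $S$ is compact and $G'=G$ near $\{z=0,\ \lambda\in S\}$, then the target change can be taken to be the identity for $\lambda$ near $S$.
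\end{lemma}

\begin{proof}
Write $G'=G+f$, $Y'_j=Y_j+y_j$, $\gamma'_\alpha=\gamma_\alpha\circ(\id+c_\alpha)$, and put $e=(f,y,c)$. We count the weight of $y_j$, and of the $j$-th equation in \eqref{eq/nonlinear}, relative to the weight of $Y_j$. Let $e_-$ be the part of weight $\le0$ of the Taylor series of $e$ at $z=0$. It lies in a finite-dimensional space. The linearization of \eqref{eq/nonlinear} at $e=0$ is the weight-preserving operator
$$\mathcal De=\big(df\cdot Y_j+dG\cdot y_j,\ \ f\circ\gamma_\alpha-f+dG\cdot c_\alpha\big).$$

We use three operations that preserve \eqref{eq/nonlinear}. The first changes the source and target coordinates by $\id+v$ and $\id+u$. The second replaces $Y'_j$ by $Y'_j+\sum a_{ji}Y'_i$. The third composes $\gamma'_\alpha$ with the time-one map of a field $a\cdot Y'$. To first order, they add $dG\cdot v+u\circ G$ to $f$, an arbitrary element of $\ker dG$ to $y_j$, and an arbitrary element of $\ker dG$ to $c_\alpha$, respectively.

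Apply them in this order, with polynomial data of weight $\le0$. By the finite-dimensional implicit function theorem, we can put $f_-$ in a fixed complement to the maps $dG\cdot v+u\circ G$, and put $y_{j,-}$ and $c_{\alpha,-}$ in fixed complements to $\ker dG$. The operator $\mathcal D$ is injective on the product of these complements. Indeed, $\mathcal De_-=0$ implies \eqref{eq/cocycle} for $f_-$, so $f_-=0$ by infinitesimal stability. Then $y_{j,-}$ and $c_{\alpha,-}$ lie in $\ker dG$, so they vanish.

Let $\mathcal E(e)$ be the part of weight $\le0$ of the Taylor series of the left-hand sides of \eqref{eq/nonlinear}. For large $k$, it is a $C^1$ function of $e\in C^k$ near $0$. It vanishes whenever $e_-=0$, since then all terms have positive weight. Hence
$$0=\mathcal E(e)-\mathcal E(e-e_-)=\mathcal De_-+o(1)\,\|e_-\|\qquad\text{as }\|e\|_{C^k}\to0 .$$
By injectivity, $e_-=0$ for large $\sigma$.

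Suppose now that the Taylor series of $e$ begins in weight $j\ge1$. Its part of weight $j$ is annihilated by $\mathcal D$. As above, it is therefore removed by the three operations with data of weight $j$, which we choose linearly in this part. Lower weights are not affected, so the process converges formally. Each resulting coefficient is a polynomial without constant term in finitely many Taylor coefficients of $e$. It is thus smooth in $\lambda$ and negligible, and Borel's lemma realizes the formal transformations.

The coordinate changes depend only on $f$. For $\lambda$ near $S$ they are formally trivial, and a cut-off in $\lambda$ makes their realizations trivial as well.
\end{proof}

\begin{lemma}\label{lemma/local}
Let $x\in W$ be as in Definition~\ref{def/stable}, with $W$ open and saturated. There is a neighbourhood $V$ of $x$ with the following property. For every perturbation on $W$, there are near-identity maps $\psi(\lambda,b)=(\lambda,\psi_\lambda(b))$ and $\Phi$ such that $\psi\circ F'\circ\Phi-F$ is flat along $V\cap\{G=0\}$. If $S$ is compact and $F'=F$ near $\{\theta=0,\ z=0,\ \lambda\in S\}$, then we can take $\psi_\lambda=\id$ for $\lambda$ near $S$.
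\end{lemma}

\begin{proof}
Change the coordinate $\lambda$ so that the first components of $F'$ equal $\lambda$. Recombine $X'$ into fields negligibly close to $(\partial_\theta,Y)$, with the last $n-r$ of them tangent to the slice $\theta=0$. Restriction to the slice gives $G'$ and $Y'$.

In the shift that defines $\gamma_\alpha$, replace $X$ by the original fields $X'$. Then return to the slice along the flows of the first $r$ recombined fields. This gives maps $\gamma'_\alpha$ satisfying \eqref{eq/nonlinear}. Lemma~\ref{lemma/formal} provides $\psi$, and lets us assume that $G'-G$ and $Y'-Y$ are flat along $z=0$. We must spread this flatness over $\{G=0\}$.

Let $\rho$ be smooth and positive on $\R^m\setminus0$, with $\rho\circ\delta_s=s\rho$ for $s>0$. Scale it so that everything is defined for $\rho\le3$. Put $\tau=-\log\rho$, and let $e_j$ be the weight of $Y_j$. Define
\begin{equation}\label{eq/Z}
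Z=\sum_j\rho^{-2e_j}Y_j(\tau)\,Y_j,\qquad Z'=\sum_j\rho^{-2e_j}Y_j(\tau)\,Y'_j .
\end{equation}
The field $Z$ is invariant under dilations, preserves $G$, and satisfies $0\le Z\tau\le c_1$.

We claim that $Z\tau>0$ on $G^{-1}(0)\setminus0$. By (a), a ray $\{\delta_sz\}$ in this set meets some orbit in uncountably many points. It is therefore tangent to that orbit somewhere. At that point, and hence along the whole ray, some $Y_j(\tau)$ is non-zero. This proves the claim. It follows that $Z\tau\ge c_0>0$ on a cone $\{|G|\le c_0\rho\}$, where $|\cdot|$ is a homogeneous norm.

Cut off $Z'-Z$ between $\rho=2$ and $\rho=3$, and regard $\R^m\setminus0$ as a cylinder with axial coordinate $\tau$. There $Z$ and $Z'$ have bounded derivatives. So the derivatives of their flows $u_t$ and $u'_t$ grow at most exponentially in $|t|$. All derivatives of $Z'-Z$ are $O(\sigma^{-N}e^{-N\tau})$ for every $N$.

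For $t\ge0$ set
$$w_t=u'_{-t}\circ u_t,\qquad\Omega_t=\{0<\rho\le1,\ |G|\le c_0e^{-c_1t}\rho\}.$$
A trajectory of $Z$ that starts in $\Omega_t$ stays in the cone up to time $t$, so $\tau\circ u_t\ge\tau+c_0t$ on $\Omega_t$. Since
$$\partial_tw_t=\big(du'_{-t}\cdot(Z-Z')\big)\circ u_t,$$
all derivatives of $\partial_tw_t$ are $O(\sigma^{-N}e^{-N(\tau+t)})$ on $\Omega_t$, for every $N$.

For $z\in\Omega_t$ and $0\le s\le t$ we have $u_{t-s}(z)\in\Omega_s$. Hence the points $u'_{-s}u_t(z)=w_s(u_{t-s}(z))$ stay in $\{\rho<2\}$, where $Z'$ preserves $G'$. Therefore, on $\Omega_t$,
$$G'\circ w_t=G'\circ u_t=G+(G'-G)\circ u_t .$$
Along $\{G=0\}$, the jets of the last term tend to zero as $t\to\infty$.

Choose dilation-invariant cut-offs $\chi_j$ that equal $1$ near $G^{-1}(0)\setminus0$, vanish in $\{\rho\le1\}$ outside $\Omega_{j+1}$, and have derivatives growing at most exponentially in $j$. The series
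$$w=\id+\sum_{j\ge0}\chi_j\,(w_{j+1}-w_j)$$
converges with all derivatives on $\{\rho<1\}$, and $w-\id$ is negligible and flat along $z=0$. Along $G^{-1}(0)\setminus0$, the jet of $w$ is the limit of the jets of $w_j$. So $G'\circ w-G$ is flat along $\{G=0\}$. Finally, extend the resulting map off the slice by the successive flows, for times $\theta_1,\dots,\theta_r$, of the first $r$ fields. These flows preserve $F'$, and we obtain $\Phi$.
\end{proof}

The last lemma plays the role that the theorem on the first return map plays in \cite{KM}.

\begin{lemma}\label{lemma/shift}
Let $\Lambda$ be as in Step 1. Let $\mu$ be a near-identity map, defined near a compact subset of $\Lambda$, with $F\circ\mu-F$ flat along $\Lambda$. Then, near this subset, $\mu$ has the same jets along $\Lambda$ as the shift by some negligible function $a$.
\end{lemma}

\begin{proof}
First, the jets of $a$ along $\Lambda$ are unique. Since the fields commute, $\phi_s(q)-q=Q(q,s)\,(s\cdot X(q))$ in a chart, where $Q=\int_0^1d\phi_{ts}(q)\,dt$ is invertible for small $s$. If the shifts by $a$ and $a'$ have the same jet at a point, then $(a-a')\cdot X$ is flat there. Hence so is $a-a'$. By a partition of unity, it now suffices to work in a chart \eqref{eq/local}.

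Commutativity also shows that flows of time-dependent fields $a_s\cdot X$ are shifts, and that compositions and inverses of near-identity shifts are shifts. The $t$-component of $\mu-\id$ is flat along $\Lambda$, and we discard it. The $\theta$-component is removed by a shift. So we may assume that $\mu=(\theta,t,w+c)$, where $H(w+c)-H(w)$ is flat along $\Lambda$, and in particular at $w=0$.

Argue as in Lemma~\ref{lemma/formal}, with $f=0$, $y=0$, $\gamma=\id$ and parameters $(\theta,t)$. Only the third operation is needed, and infinitesimal stability is not used. After composing $\mu$ with a shift, we get $c_-=0$. Consequently $\mu_s=\delta_s^{-1}\circ\mu\circ\delta_s$, with $\delta_s$ acting on $w$, extends smoothly to $s=0$. It is near-identity jointly in all variables, and $\mu_0=\id$.

The function $F\circ\mu_s-F$ is flat along $\Lambda$ in all variables, including $s$. Hence so is $dF\cdot v_s$, where $v_s=(d\mu_s)^{-1}\partial_s\mu_s$. By Lemma~\ref{lemma/linear}, $v_s-a_s\cdot X$ is flat along $\Lambda$ for some negligible $a_s$. Let $g_s$ be the flow of $-a_s\cdot X$. It preserves $\Lambda$, so $\partial_s(\mu_s\circ g_s)$ is flat along $\Lambda$. Thus $\mu$ has the same jets along $\Lambda$ as the shift $g_1^{-1}$.
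\end{proof}

\section{Smoothly stable systems and singularities}

A first consequence of Theorem~\ref{theorem/main} is that, for the systems it covers, every small perturbation is part of a one-parameter family.

\begin{corollary}\label{cor/path}
Let $M$ be closed and let $F$ satisfy \textup{(a)--(c)}. Then every integrable system $F'$ on $(M,\omega)$ that is sufficiently $C^\infty$-close to $F$ is joined to $F$ by a smooth path of integrable systems.
\end{corollary}

\begin{proof}
By \eqref{eq/P}, the regular fibers of $F$ are Lagrangian for both $\omega$ and $\Phi^*\omega$. So $(1-t)F+tF'\circ\Phi$ is integrable for the symplectic form $(1-t)\omega+t\Phi^*\omega$. These forms are cohomologous. Moser's isotopy turns this family into a path of integrable systems on $(M,\omega)$ from $F$ to $F'\circ\Psi$, where $\Psi$ is a symplectomorphism close to the identity. Such a $\Psi$ is symplectically isotopic to the identity \cite{We}.
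\end{proof}

For local singularities the hypotheses can be checked on the whole model space. Suppose that $F=(\lambda,G(z))$ on $T^r\times\R^{n-k}\times\R^m$, with finitely many orbits in each level set. Let $M$ be the part of $\{\rho\le1\}$ over a small ball in the base. Over this ball, the field $Z$ of \eqref{eq/Z} satisfies $Z\tau\ge c_0$ for $\rho\ge1$. It is therefore transverse to $\partial M$, and it retracts each orbit and each fiber onto its intersection with $M$. So compact orbits in $M$ correspond to closed orbits in the model space.

Call a system without boundary, or a model space, \emph{simple} if it satisfies (a) and each fiber contains exactly one closed orbit, this orbit being infinitesimally stable. Condition (c) is then automatic.

\begin{lemma}\label{lemma/product}
A polynomial annihilated by $\ker dG$, where $G$ has weight $0$ and satisfies Definition~\ref{def/model}\textup{(2)}, is a polynomial in $G$. Products of infinitesimally stable orbits are infinitesimally stable, and products of simple systems are simple.
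\end{lemma}

\begin{proof}
Let $h$ be such a polynomial; we may assume it is homogeneous and non-constant. Since the maximal minors of $dG$ have no common factor, $dh=\sum a_i\,dG_i$ with polynomial $a_i$. Then $\sum da_i\wedge dG_i=0$, so each $a_i$ is again annihilated by $\ker dG$. By Euler's identity, $h$ is a linear combination of the $a_iG_i$. The first assertion follows by induction on the degree.

A product $G_1\times G_2$ of models is a model; for condition (3), restrict to $z_2=0$ and to $z_1=0$. Let $(f_1,f_2)$ satisfy \eqref{eq/cocycle}, and let $\cT_1$ be the cokernel of $dG_1$. The class of $f_1$ in $\cT_1\otimes\R[z_2]$ is annihilated by $\ker dG_2$, so it lies in $\cT_1\otimes\R[G_2]$. The coefficient of each monomial in $G_2$ satisfies \eqref{eq/cocycle} for $G_1$. Hence $f_1=dG_1\cdot v+u(G_1,G_2)$, and similarly for $f_2$. Orbits and fibers of a product are products, which gives the last assertion.
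\end{proof}

The models $x^2+y^2$ and $xy$ are infinitesimally stable, because the cokernel of $dG$ is $\R$. The focus-focus model is a real form of the product of two copies of $xy$, so it is infinitesimally stable too.

Consider next the parabolic orbits with resonance of order $s=1,2,3$ \cite{Ka}. They are given by $F=(\lambda,h)$ on $(S^1\times D^3)/\mathbb Z_s$, where $\mathbb Z_s$ rotates the circle and the $(x,y)$-plane, and $h$ is respectively
\begin{equation}\label{eq/kal}
x^2-y^3+\lambda y,\qquad x^2\pm y^4+\lambda y^2,\qquad\operatorname{Re}(x+iy)^3+\lambda(x^2+y^2).
\end{equation}
The map $G=(\lambda,h)$ is a model; condition (3) holds because its discriminant is a curve with a singular point at $0$. The cokernel of $dG$ is $\cT=\R[x,y,\lambda]/(h_x,h_y)$, and the constant fields $u$ give the span of $1$ and $h_\lambda$. In each case these two elements span the $\mathbb Z_s$-invariant part of $\cT/(\lambda,h)\cT$. By the graded Nakayama lemma, they generate $\cT^{\mathbb Z_s}$ over $\R[G]$. So these orbits are infinitesimally stable.

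\begin{corollary}\label{cor/four}
Let $F$ be a real-analytic integrable system on a closed four-manifold whose singular orbits are non-degenerate or of the types \eqref{eq/kal}. Suppose that each fiber contains at most one compact singular orbit, or exactly two which are non-degenerate of rank one and have transversal curves of critical values. Then every $C^\infty$-close smooth integrable system is fiberwise diffeomorphic to $F$ on the whole manifold, by a diffeomorphism close to the identity.
\end{corollary}

\begin{proof}
By Vey's theorem (\cite{Ve}; see also \cite[Section 1.2]{KO}), near a non-degenerate point $F$ becomes a product of regular, elliptic, hyperbolic and focus-focus components after analytic changes of coordinates in the source and target. All the local models have finitely many orbits in each level set. So (a) follows by compactness, (b) was checked above, and (c) is assumed.
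\end{proof}

\begin{corollary}\label{cor/products}
The conclusion of Theorem~\ref{theorem/main} holds near the central orbit of any direct product of parabolic orbits \eqref{eq/parabolic} and regular, elliptic, hyperbolic and focus-focus components. It also holds near any direct product of cuspidal tori, regular tori, elliptic points, figure-eight fibers and once-pinched tori, provided that the factors have these local normal forms.
\end{corollary}

\begin{proof}
In each factor, a fiber contains at most one singular orbit, and this orbit is closed. If there is one, the other orbits are open proper subsets of the connected fiber, so they are not closed. Thus each factor is simple, and Lemma~\ref{lemma/product} applies.
\end{proof}

We now return to \eqref{eq/lax}. Let $\cP_g\cong\R^{3g}$ be the space of triples $\ell=(A,B,C)$, with the standard Poisson bracket
$$\{\ell_i(x),\ell_j(y)\}=\sum_k\varepsilon_{ijk}\frac{\ell_k(x)-\ell_k(y)}{x-y}.$$
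Write $p=\ell\cdot\ell=x^{2g}+p_1x^{2g-1}+\dots+p_{2g}$. The bracket $\{p(x),\ell(y)\}$ is a constant multiple of $\ell(x)\times\ell(y)/(x-y)$. Hence the $p_i$ commute, and $p_1,\dots,p_g$ are Casimir functions. The coefficients of $A$ and $B$ are global coordinates on the common levels of these Casimirs, and their brackets form an invertible matrix. So these levels are contractible symplectic leaves.

Choose a one-form $\alpha$ whose differential restricts to the symplectic form of each leaf. Then $F=(p_1,\dots,p_{2g})$ is a proper integrable system on
$$M=\cP_g\times T^g,\qquad\omega=d\alpha+\sum_{i\le g}dp_i\wedge d\varphi_i .$$

\begin{theorem}\label{theorem/lax}
For every $g\ge1$, this system is simple. It is therefore smoothly structurally stable over every compact subset of the base.
\end{theorem}

\begin{proof}
Step 1. We find the models. Fix $\ell_0$, and write $\ell_0=q\ell_1$, where $q$ is the monic greatest common divisor of the components. The differential $\dot\ell\mapsto2\ell_0\cdot\dot\ell$ has as its image all multiples of $q$ of degree less than $2g$. So the rank of $F$ is $2g-\deg q$.

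Let $G_j$ be the map \eqref{eq/lax} on $\cP_j$. For $m\ge2j$, let $G_{j,m}$ be the map $(U,V,W)\mapsto V^2+UW$ on complex polynomials, where $U$ and $W$ are monic of degrees $j$ and $m-j$, and $\deg V<j$. These maps have weight $0$ for the positive weights induced by scaling $x$. The complexification of $G_j$ is $G_{j,2j}$.

Let $a$ be a root of $\ell_0\cdot\ell_0$ with $\operatorname{Im}a\ge0$. Let $m$ be its multiplicity and $j$ its multiplicity in $q$. For real $a$ we have $m=2j$. For $\ell$ near $\ell_0$, let $p_a$ be the monic factor of $p$ whose roots are near $a$. The coefficients of the $p_a$ are local coordinates on the base.

On a small disc around $a$, the holomorphic vector $(p_a/p)^{1/2}\ell$ has square $p_a$. Put $t=x-a$. For $\ell=\ell_0$, a rotation depending holomorphically on $x$ brings this vector to the form $(A,B,C)=(0,0,t^j)$ if $a$ is real, and to the form $(U,V,W)=(t^j,0,t^{m-j})$ otherwise. In the first case all rotations are taken real on the real axis.

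Infinitesimal rotations change the first two components by arbitrary multiples of $t^j$. Apply the implicit function theorem in the space of bounded holomorphic functions on the disc. It gives a rotation, analytic in $\ell$, after which $A,B$, respectively $U-t^j,V$, are polynomials of degree less than $j$. The third component is holomorphic on the disc and satisfies $C^2=p_a-A^2-B^2$, respectively $UW=p_a-V^2$. All roots of $p_a-A^2-B^2$, respectively of $U$, lie in the disc. So the third component is a monic polynomial. We have obtained analytic maps $z_a(\ell)$ with $G_j(z_a)=p_a$, respectively $G_{j,m}(z_a)=p_a$.

The target of $(z_a)_a$ has real dimension $2g+\deg q$. A vector $\dot\ell$ in the kernel of its differential satisfies $\dot p=0$ and is, near each $a$, an infinitesimal rotation of $\ell_0$. Hence $\dot\ell=q\dot\ell_1$ with $\ell_1\cdot\dot\ell_1=0$. Such vectors form a space of dimension $g-\deg q$, so $(z_a)_a$ is a submersion.

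The factors with $j=0$ are identity maps. From each of the others, translation of $x$ splits off an identity factor. What remains has the $A_{m-1}$ discriminant as its set of complex critical values. The origin is the only point of maximal multiplicity of this discriminant, which gives Definition~\ref{def/model}(3). Condition (2) is checked in the next step.

Step 2. We prove infinitesimal stability. By the proof of Lemma~\ref{lemma/product}, it suffices to treat $G=G_{j,m}$ over $\mathbb C$, with $j\ge1$. We have $dG=2V\dot V+W\dot U+U\dot W$. Reducing modulo $U$, we see that the cokernel of $dG$ is the ring of functions on
$$\Sigma=\{(a,U,V,W):\ U(a)=V(a)=W(a)=0\}.$$
A map $f$, regarded as a polynomial in $x$ of degree less than $m$, has class $f(a)$.

Division by $x-a$ identifies $\Sigma$ with the product of $\mathbb C$ and the source of $G_{j-1,m-2}$. The critical set of $G$ is the image of $\Sigma$, so it has codimension two. At a generic critical point $dG$ has corank one. So does the frame $Y$, because the system is Hamiltonian. The fields $Y_i$ preserve $p$ and its double root $a$. Hence they span the $(j-1)$-dimensional tangent space to the level set of $(a,G_{j-1,m-2})$ in $\Sigma$.

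If $f$ satisfies \eqref{eq/cocycle}, then $f(a)$ is annihilated by these fields. By Lemma~\ref{lemma/product}, it is a polynomial in $a$ and the coefficients of $p/(x-a)^2$. It is therefore a polynomial in $a$ and the coefficients of $p$. Since $p(a)=0$, we may take its degree in $a$ to be less than $m$. This is the class of a map $u\circ G$, as required.

Step 3. We describe the orbits. The set of $\ell$ with given $p$ and $q$ is the regular part of a level set in $\cP_{g-\deg q}$. Its product with $T^g$ is an invariant manifold with finitely many components, whose dimension equals the rank of $F$. So each level set is a finite union of orbits.

We claim that the level sets are connected. The image of $F$ is the convex set of non-negative monic polynomials. Its square-free part $R$ is obtained from the interior by removing a semialgebraic set of codimension two. So $R$ is connected, and so is its intersection with any open ball. Over $R$ the map $F$ is a proper submersion, and $F^{-1}(R)$ is dense in $M$.

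The level set in $\cP_g$ over $\prod(x-a_i)^2$, with distinct real $a_i$, is a single point. By Step 1 its model is a product of elliptic ones, so the nearby regular level sets are connected. Hence all level sets over $R$ are connected. The preimage of any open ball then has a dense connected subset, and the claim follows by properness.

Finally, consider a compact orbit with greatest common divisor $q$. Division by $q$ gives a compact regular orbit in $\cP_{g-\deg q}$. By connectedness, it is the whole level set over $p/q^2$. Then $p/q^2$ is square-free, for a square factor would produce a singular point in that level set. This determines $q$ and the orbit.
\end{proof}

At $\ell=(0,0,x^g)$ the corank is $g$ and the complex discriminant is irreducible. So there are smoothly stable singularities of every corank that are not products of singularities of lower corank.

\section{Discussion}

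Theorem~\ref{theorem/main} derives the smooth structural stability of an integrable system from a linear condition on polynomial models and a transversality condition on fibers. Corollaries~\ref{cor/four} and~\ref{cor/products} and Theorem~\ref{theorem/lax} show that both can be checked in practice.

The criterion is sufficient, and we do not claim that it is necessary. Its main restriction is quasi-homogeneity, which is used in Lemmas~\ref{lemma/formal}--\ref{lemma/shift} and in Step 4 of the main proof. In particular, our results do not cover Kalashnikov's orbits of order $s\ge5$, whose normal forms are not quasi-homogeneous; those of order $4$ have a smooth modulus. We expect that, for analytic systems, the dilations can be replaced by estimates of \L ojasiewicz type, but we have not proved this.

\begin{thebibliography}{99}

\bibitem{Ga} M.\,D. Garay, \emph{Stable moment mappings and singular Lagrangian fibrations}, Q. J. Math. \textbf{56} (2005).

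\bibitem{Gi} A. Giacobbe, \emph{Infinitesimally stable and unstable singularities of 2 degrees of freedom completely integrable systems}, Regul. Chaotic Dyn. \textbf{12} (2007).

\bibitem{Ka} V.\,V. Kalashnikov, \emph{Typical integrable Hamiltonian systems on a four-dimensional symplectic manifold}, Izv. Math. \textbf{62} (1998).

\bibitem{Ku} E.\,A. Kudryavtseva, \emph{Hidden toric symmetry and structural stability of singularities in integrable systems}, arXiv:2008.01067.

\bibitem{KM} E. Kudryavtseva and N. Martynchuk, \emph{Existence of a smooth Hamiltonian circle action near parabolic orbits}, arXiv:2106.04838.

\bibitem{KO} E.\,A. Kudryavtseva and A.\,A. Oshemkov, \emph{Structurally stable non-degenerate singularities of integrable systems}, arXiv:2112.00130.

\bibitem{Mak} S. Maksymenko, \emph{Smooth shifts along trajectories of flows}, Topology Appl. \textbf{130} (2003).

\bibitem{Mal} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

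\bibitem{Mat} J.\,N. Mather, \emph{Stability of $C^\infty$ mappings. II. Infinitesimal stability implies stability}, Ann. of Math. \textbf{89} (1969).

\bibitem{vdM} J.-C. van der Meer, \emph{The Hamiltonian Hopf bifurcation}, Lecture Notes in Math. 1160, Springer, 1985.

\bibitem{MZ} E. Miranda and N.\,T. Zung, \emph{Equivariant normal form for nondegenerate singular orbits of integrable Hamiltonian systems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004).

\bibitem{Mu} D. Mumford, \emph{Tata lectures on theta II}, Birkh\"auser, 1984.

\bibitem{Ne} E. Nelson, \emph{Topics in dynamics I: Flows}, Princeton University Press, 1969.

\bibitem{St} S. Sternberg, \emph{Local contractions and a theorem of Poincar\'e}, Amer. J. Math. \textbf{79} (1957).

\bibitem{To} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem{Ve} J. Vey, \emph{Sur certains syst\`emes dynamiques s\'eparables}, Amer. J. Math. \textbf{100} (1978).

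\bibitem{We} A. Weinstein, \emph{Symplectic manifolds and their Lagrangian submanifolds}, Adv. Math. \textbf{6} (1971).

\end{thebibliography}

\end{document}
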